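\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Pro}{Proposition}[subsection]
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}
\theoremstyle{remark}
\newtheorem{Exm}[Pro]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\kk}{\mathbf k}
\newcommand{\tl}{{\underline\circledcirc}}
\newcommand{\ad}{^{\mathrm{ad}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Znil}{\Z_{\mathrm{nil}}}
\newcommand{\half}{[\tfrac12]}
\newcommand{\SG}{\mathsf{SG}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\QR}{\mathsf{QR}}
\newcommand{\HML}{\mathsf{HML}}
\newcommand{\Sh}{\mathsf{SH}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\cA}{\mathscr A}
\newcommand{\cH}{\mathscr H}
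\newcommand{\cT}{\mathscr T}
\newcommand{\cV}{\mathscr V}
\newcommand{\ox}{\otimes}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Xext}{Xext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\can}{can}

\begin{document}

\title{Mac Lane cohomology and square groups in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baues, Jibladze and Pirashvili described the third Mac Lane cohomology of a ring by linearly generated crossed extensions of square groups. We remove the hypothesis of linear generation and then classify the analogous extensions of every length. They describe Mac Lane cohomology exactly in degrees three and four, and in no higher degree. Nevertheless, with $2$-local coefficients every Mac Lane class of degree at least three is represented by such an extension. In general a class is represented if and only if it comes from Shukla cohomology after inverting $2$.
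\end{abstract}

\maketitle

\section{Introduction}

For a ring $R$ and an $R$-bimodule $M$, the comparison map
$$
\Sh^n(R;M)\to\HML^n(R;M)
$$
from Shukla to Mac Lane cohomology first fails to be surjective for $n=3$. So crossed extensions of ordinary rings do not account for all of $\HML^3$. Baues, Jibladze and Pirashvili \cite{BJP} found the missing classes in the category $\SG$ of square groups, which has two monoidal structures $\square$ and $\tl$. For either structure, their main theorem identifies $\HML^3(R;M)$ with the set of equivalence classes of those crossed extensions
$$
0\to M\to C_{(1)}\to C_{(0)}\to R\to0
$$
which are \emph{linearly generated}. This means that $R$ is additively generated by the images of the elements of $C_{(0)}$ on which the quadratic map $H$ vanishes.

Later work described $\HML^3$ by categorical rings \cite{JP,Al}, and attached crossed objects in $(\SG,\tl)$ to ring spectra \cite{BMu}. These results also concern degree three. Hochschild cohomology, by contrast, is described in all degrees by longer crossed extensions \cite{BMin}. Two questions therefore remain. Is linear generation necessary? And do longer extensions of square groups describe $\HML^n$ for all $n$? We answer both.

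By a crossed extension of degree $n\ge3$ we mean a simplicial monoid in $(\SG,\square)$ or $(\SG,\tl)$ whose Moore complex forms an exact sequence
$$
0\to M\to C_{(n-2)}\to\cdots\to C_{(0)}\to R\to0,
$$
see Definition \ref{def}. For $n=3$ these are precisely the crossed extensions of \cite{BJP}, with no condition on generators. An abelian group is \emph{$2$-local} if all odd integers act invertibly on it.

\subsection{Main theorem}

\begin{The}\label{main}
Let $R$ be a ring, $M$ an $R$-bimodule and $n\ge3$. The structures $\square$ and $\tl$ give the same set $\Xext^n(R;M)$ of equivalence classes of crossed extensions of degree $n$. It is an abelian group, and there is a natural homomorphism
$$
\theta^n:\Xext^n(R;M)\to\HML^n(R;M)
$$
with the following properties.
\begin{enumerate}
\item[(a)] The maps $\theta^3$ and $\theta^4$ are bijective. In degree three, the inclusion of the linearly generated extensions among all extensions is bijective on equivalence classes.
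\item[(b)] If $M$ is $2$-local, then $\theta^n$ is naturally split surjective for every $n$.
\item[(c)] For arbitrary $M$, a class lies in the image of $\theta^n$ if and only if its image in $\HML^n(R;M\half)$ comes from $\Sh^n(R;M\half)$.
\item[(d)] The range in \textup{(a)} is optimal: for $R=M=\F_2$ and every $n\ge5$, the finite group $\Xext^n(R;M)$ is strictly larger than $\HML^n(R;M)$.
\end{enumerate}
\end{The}

Theorem \ref{detail} is a more precise statement, which also describes the kernel of $\theta^n$.

The removal of linear generation is elementary once the free monoids in $\SG$ are known (Sections \ref{free} and \ref{lin}). For the rest we construct an $E_\infty$-ring $\kk$ between the sphere spectrum and $\Z$, and identify $\Xext^n$ with Hochschild cohomology over $\kk$. The essential computation is in the Appendix: at the prime $2$, the topological Hochschild homology of $\Z$ splits off, as a module, from the Hochschild homology of $\Z$ over $\kk$. Section \ref{spectra} draws a consequence for ring spectra.

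Several ingredients come from elsewhere. The interpretation of cohomology by truncated simplicial objects is due to Duskin \cite{Du} and Glenn \cite{Gl}. The comparison of Shukla and Mac Lane cohomology is studied in \cite{BP}. We define $\kk$ as the connective cover of the equalizer of the Tate-valued Frobenius of Nikolaus and Scholze \cite{NS} and the canonical map; see \cite{Ni} for the use of such Frobenius data to model homotopy types. It plays the role that Schwede's ring spectrum \cite{Sc} of the theory of nilpotent groups of class two would play, although we do not compare the two. The operations in Lemma \ref{steenrod} are counterparts of those found by Baues and Mikhailov \cite[Section 11]{BMi} for spectra of such groups. Finally, the bound four also occurs in Pirashvili's approximation of functor cohomology by quadratic functors \cite{Pi}.

\section{Crossed extensions}

\subsection{Square rings and quadratic rings}\label{sq}
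A \emph{square group} $Q=(Q_e\xto HQ_{ee}\xto PQ_e)$ consists of a group $Q_e$, an abelian group $Q_{ee}$, a homomorphism $P$, and a map $H$ whose cross effect $(x|y)=H(x+y)-H(x)-H(y)$ is bilinear. The axioms are
$$
(Pb|x)=0=(x|Pb),\qquad P(x|y)=-x-y+x+y,\qquad PHP=2P.
$$
We write $A=Q\ad=\Cok P$ and $B=Q_{ee}$, and denote by $\bar x\in A$ the class of $x\in Q_e$. By \cite{BJP2}, the map $\tau=1-HP$ is an involution of $B$ (denoted there by $-T$), and there are equivariant homomorphisms
$$
c:A\ox A\to B,\qquad \Delta:A\to B.
$$
Here the group $C_2$ of order two acts on $A\ox A$ by the switch and on $A$ trivially, and
\begin{equation}\label{cD}
c(\bar x\ox\bar y)=(x|y),\qquad c(\bar x\ox\bar x)-\Delta(\bar x)=(1+\tau)H(x).
\end{equation}
The axioms give $P(1+\tau)=0$ and $Pc(a\ox a)=0$.

A \emph{square ring} \cite{BHP} is a monoid in $(\SG,\square)$. Explicitly, $Q_e$ has a monoid structure which makes $A$ a ring, and $B$ is an $(A\ox A,A)$-bimodule. With $\omega=H(1+1)$, one requires
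\begin{gather*}
x(y+z)=xy+xz,\qquad (x+y)z=xz+yz+P((\bar x\ox\bar y)H(z)),\\
(x|y)=(\bar y\ox\bar x)\omega,\qquad \tau((a\ox a')ba'')=(a'\ox a)\tau(b)a'',\\
P(b\bar x)=P(b)x,\qquad P((\bar x\ox\bar x)b)=xP(b),\\
H(xy)=(\bar x\ox\bar x)H(y)+H(x)\bar y.
\end{gather*}
Applying $H$ to $(1+1)x=x+x+PH(x)$ yields
\begin{equation}\label{omega}
\omega\bar x=(\bar x\ox\bar x)\omega-(1+\tau)H(x)=\Delta(\bar x).
\end{equation}

A \emph{quadratic ring} is a monoid in $(\SG,\tl)$. By \cite[\S2.3]{BJP}, this amounts to a square ring with a ring structure on $B$ such that
\begin{equation}\label{qr}
\tau,\ c,\ \Delta\text{ are ring homomorphisms},\qquad (a\ox a')ba''=c(a'\ox a)\,b\,\Delta(a'').
\end{equation}
Square rings and quadratic rings form two-sorted varieties of algebras $\SR$ and $\QR$, with a forgetful functor $U:\QR\to\SR$. The letter $\cV$ stands for either of them. Rings are the objects with $B=0$, and $Q\mapsto Q\ad$ is left adjoint to their inclusion.

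\subsection{Extensions of arbitrary degree}\label{ext}
Fix $n\ge3$ and put $m=n-2$. Let $E$ be a simplicial object of $\cV$ such that
\begin{enumerate}
\item[($*$)] the Moore complexes of $E_e$ and $E_{ee}$ vanish above degree $m$, all homotopy groups of $E_{ee}$ vanish, and $\pi_iE_e=0$ for $0<i<m$.
\end{enumerate}
Then $\pi_0E$ is a ring, and $\pi_mE_e$ is a bimodule over it in the following way.

Let $J$ be the kernel of $E\to\operatorname{cosk}_{m-1}E$. Its Moore complex is $\pi_mE$ placed in degree $m$, so $J_{ee}=0$. For $j\in J_e$ the elements $H(j)$, $(\bar j\ox a)b$, $(a\ox\bar j)b$ and $b\bar j$ lie in $J_{ee}$ and hence vanish. The axioms now show that $J=J_e$ is central in $E_e$ and is an $E\ad$-bimodule. It is the simplicial abelian group $K(\pi_mE_e,m)$, whose simplicial set of additive endomorphisms is constant with value $\End(\pi_mE_e)$. Both actions therefore factor through $\pi_0E$.

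\begin{De}\label{def}
A \emph{crossed extension of degree $n$} of $R$ by $M$ in $\cV$ is a simplicial object $E$ satisfying ($*$), with a ring isomorphism $\pi_0E\cong R$ and a bimodule isomorphism $\pi_mE_e\cong M$. Morphisms are simplicial maps inducing the identity on $R$ and $M$. We write $\Xext^n(R;M)^\cV$ for the set of connected components of this category.
\end{De}

For $n=3$, condition ($*$) says that $E$ is the nerve of an internal groupoid whose $ee$-part is antidiscrete. In $\SR$ these groupoids are the crossed square rings, by \cite[\S3.7]{BJP}. The axioms in \cite[\S2.4]{BJP} show that a quadratic pair algebra is a crossed square ring with a ring structure on $B=C_{ee}$ satisfying \eqref{qr}. Giving the $ee$-part $B\times B$ of the object of arrows the product ring structure, we see that this is the same as a groupoid of the above kind in $\QR$. Thus in degree three we recover all crossed extensions of \cite{BJP}, for both monoidal structures.

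\subsection{The classification}
Let $\ell_d$ be the number of Lyndon words of weight $d$ in two letters $a,b$ of weights $1,2$. Equivalently,
\begin{equation}\label{lyndon}
\prod_{d\ge1}(1-t^d)^{\ell_d}=1-t-t^2.
\end{equation}
The sequence begins $1,1,1,1,2,2,4,5$. Put $\varepsilon_d=1$ if $d+1$ is a power of $2$, and $\varepsilon_d=0$ otherwise.

\begin{The}\label{detail}
For $n\ge3$ the functor $U$ induces a bijection $\Xext^n(R;M)^\QR\to\Xext^n(R;M)^\SR$. The common value is an abelian group with a natural decomposition
$$
\Xext^n(R;M)=G^n(R;M)\oplus Z^n(R;M)
$$
and a natural homomorphism $\theta^n$ to $\HML^n(R;M)$ which vanishes on $Z^n(R;M)$.
\begin{enumerate}
\item[(i)] There is an exact sequence
\begin{multline*}
\HML^{n-1}(R;M)\oplus\Sh^{n-1}(R;M\half)\to\HML^{n-1}(R;M\half)\to G^n(R;M)\\
\to\HML^n(R;M)\oplus\Sh^n(R;M\half)\to\HML^n(R;M\half),
\end{multline*}
in which $G^n\to\HML^n$ is $\theta^n$, and the first and last maps are the differences of the natural maps. If $n\le4$ or $M$ is $2$-local, then $\theta^n:G^n(R;M)\to\HML^n(R;M)$ is an isomorphism.
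\item[(ii)] There are finite abelian $2$-groups $V_i$, $i\ge5$, independent of $R$, $M$ and $n$, such that
$$
Z^n(R;M)\cong\bigoplus_{i\ge5}\Hom(V_i,\HML^{n-i}(R;M))\oplus\Ext(V_i,\HML^{n-i-1}(R;M)).
$$
Their ranks are given by
\begin{equation}\label{series}
1+(1+t)\sum_{i\ge5}\dim_{\F_2}(V_i/2)\,t^i=\prod_{d\ge4}(1+t^{d+1})^{\ell_d-\varepsilon_d}.
\end{equation}
\end{enumerate}
\end{The}

Theorems \ref{detail} and \ref{main} are proved in Section \ref{proof}.

\begin{Exm}\label{ex}
Write the series \eqref{series} as $\sum v_it^i=1+t^5+2t^6+2t^7+3t^8+\cdots$. If $2M=0$, the theorem gives
$$
\Xext^n(R;M)\cong\bigoplus_{i\ge0}\HML^{n-i}(R;M)^{\oplus v_i}.
$$
We have $\ell_4-\varepsilon_4=1$, and the words $a^{d-2}b$ and $a^{d-4}b^2$ show that $\ell_d\ge2$ for $d\ge5$. Hence $v_n\ge1$ for all $n\ge5$. So the kernel of $\theta^n$ contains a copy of $\HML^0(R;M)$ for all $n\ge5$.

Surjectivity can also fail in degree five, since $\HML^5(\Z;\Z/3)=\Z/3$ while $\Sh^5(\Z;\Z/3)=0$.
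\end{Exm}

\section{Recollections}

Spectra are treated $\infty$-categorically \cite{Lu}, and abelian groups are identified with their Eilenberg--Mac Lane spectra. We write $\wedge$ for the smash product, $\Map$ for mapping spectra, and $X_{\ge i}$ for the $i$-connective cover of $X$. The symbol $\ox$ is the ordinary tensor product.

\subsection{Quillen cohomology}\label{quillen}
Simplicial objects of $\cV$ form a simplicial model category, in which weak equivalences and fibrations are detected on the two underlying simplicial sets \cite[II.4]{Qu}. A \emph{free resolution} of $R$ is a trivial fibration $F\to R$ with $F$ cofibrant and degreewise free. A \emph{derivation} $F_i\to M$ is a morphism $F_i\to R\ltimes M$ over $R$, which is the same as a derivation of the ring $F_i\ad$. We put
$$
D^j_\cV(R;M)=H^j\Der(F\ad,M).
$$

There is an exact sequence of simplicial bimodules
\begin{equation}\label{path}
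0\to K(M,m)\to Y\to K(M,m+1)\to0
\end{equation}
with $Y$ contractible, where $Y_i$ is the group of normalized $m$-cochains of the $i$-simplex with values in $M$. Simplicial derivations $F\to K(M,m+1)$ are the normalized $(m+1)$-cocycles of $\Der(F\ad,M)$. The coboundaries are those which lift to $Y$, and homotopic derivations are cohomologous.

\subsection{Hochschild cohomology over a ring spectrum}\label{hh}
Let $\Lambda\to\Z$ be a map of connective $E_\infty$-rings. Put
$$
\HH_\Lambda(R;M)=\Map_{R\wedge_\Lambda R\op}(R,M),\qquad \HH^n_\Lambda=\pi_{-n}\HH_\Lambda.
$$
For $\Lambda=\Z$ this is Shukla cohomology. For the sphere spectrum $\Sph$ it is Mac Lane cohomology, and the comparison map is change of base along $\Sph\to\Z$; see \cite{PW,Sc,BP,HR}.

For an associative $\Lambda$-algebra $\Gamma$ over $R$, let $\Der_\Lambda(\Gamma,M)$ be the spectrum whose $j$-th space consists of the $\Lambda$-algebra maps $\Gamma\to R\oplus\Sigma^jM$ over $R$. It takes colimits in $\Gamma$ to limits, and equals $\prod_XM$ if $\Gamma$ is free on a set $X$. There is a fibre sequence $\HH_\Lambda(R;M)\to M\to\Der_\Lambda(R,M)$, see \cite{La} or \cite[\S7.3.5]{Lu}. Thus
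\begin{equation}\label{der}
\pi_{-j}\Der_\Lambda(R,M)=\HH^{j+1}_\Lambda(R;M),\qquad j\ge1.
\end{equation}

We shall use the augmented $E_\infty$-$\Z$-algebras
$$
D_\Lambda=\Z\wedge_\Lambda\Z,\qquad T_\Lambda=\Z\wedge_{D_\Lambda}\Z,
$$
where $\Z$ acts through the left factor of $D_\Lambda$. Thus $T_\Z=\Z$ and $T_\Sph=\mathrm{THH}(\Z)$. By B\"okstedt's theorem (see \cite{FP,BCS}), $\pi_{2i-1}T_\Sph=\Z/i$ and $\pi_{2i}T_\Sph=0$ for $i\ge1$.

\subsection{The Tate diagonal}\label{tate}
For an abelian group $B$ with involution $\tau$ there is a cofibre sequence $B_{hC_2}\to B^{hC_2}\to B^{tC_2}$, and $\pi_iB^{tC_2}=\hat H^{-i}(C_2;B)$. This group is $B^\tau/(1+\tau)B$ for even $i$ and $\Ker(1+\tau)/(1-\tau)B$ for odd $i$. We need three facts from \cite{NS}.
\begin{enumerate}
\item[(T1)] The functor $(-)^{tC_2}$, the transformation $(-)^{hC_2}\to(-)^{tC_2}$, and the Tate diagonal $\delta:X\to(X\wedge X)^{tC_2}$ are lax symmetric monoidal \cite[I.3.1, III.3.1]{NS}.
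\item[(T2)] The map $\Omega^\infty\delta$ is naturally the composite of the diagonal $\Omega^\infty X\to\Omega^\infty(X\wedge X)^{hC_2}$, $x\mapsto x\wedge x$, with the map to $\Omega^\infty(X\wedge X)^{tC_2}$. Indeed, under the Yoneda lemma both correspond to the unit of $\Sph^{tC_2}$ \cite[\S III.1]{NS}.
\item[(T3)] The Frobenius $\F_2\xto\delta(\F_2\wedge\F_2)^{tC_2}\to\F_2^{tC_2}\simeq\prod_{i\in\Z}\Sigma^i\F_2$ has the Steenrod squares $Sq^i$ as its components \cite[IV.1.15]{NS}.
\end{enumerate}

\section{Proof of the main result}

\subsection{Free square rings and free quadratic rings}\label{free}
Call a square group \emph{regular} if $A$ is free abelian and $c:A\ox A\to B$ induces an isomorphism on Tate cohomology. Then $\hat H^i(C_2;B)=0$ for odd $i$, and $a\mapsto c(a\ox a)$ gives a natural isomorphism $A/2\cong\hat H^i(C_2;B)$ for even $i$.

\begin{Le}\label{pullback}
If $Q$ is regular, then $\Ker P=B^\tau$, and $x\mapsto(\bar x,H(x))$ is a bijection
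$$
Q_e\to\{(a,b)\in A\times B\mid c(a\ox a)-\Delta(a)=(1+\tau)b\}.
$$
\end{Le}

\begin{proof}
We have $\Ker P\subset\Ker HP=B^\tau$. Conversely, $B^\tau$ is generated by $(1+\tau)B$ and the elements $c(a\ox a)$, and $P$ kills these. Injectivity now follows from the formula $H(x+Pb')=H(x)+(1-\tau)b'$. Given $(a,b)$ in the target, choose $x$ with $\bar x=a$. By \eqref{cD}, $b-H(x)$ lies in $\Ker(1+\tau)=(1-\tau)B$, so the same formula gives surjectivity.
\end{proof}

\begin{Pro}\label{freereg}
Let $F\in\cV$ be free on a set $X$ of $e$-elements and a set $X'$ of $ee$-elements. Then $A=F\ad$ is the free ring $\Z\langle X\rangle$, the map $c$ is injective, and
$$
F_{ee}=c(A\ox A)\oplus I,
$$
where $I$ is a free $\Z[C_2]$-module. It is the $\tau$-stable subbimodule (for $\SR$) or ideal (for $\QR$) generated by $H(X)$ and $X'$. In particular $F$ is regular.
\end{Pro}

\begin{proof}
The first assertion follows by adjunction. Let $S$ be the free $C_2$-set on the elements of $X'$ and on symbols $h_x$, $x\in X$. We construct an $(A\ox A,A)$-bimodule $B=(A\ox A)\omega\oplus I$ with an involution $\tau$, such that $\tau\omega=\omega$, $\tau((a\ox a')ba'')=(a'\ox a)\tau(b)a''$ and
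\begin{equation}\label{rule}
\omega x=(x\ox x)\omega-(1+\tau)h_x,\qquad x\in X.
\end{equation}

For $\SR$, let $I$ be the free bimodule on $S$ and $(A\ox A)\omega$ the free left module on $\omega$. Since $A$ is a free ring, \eqref{rule} defines a right action which extends that on $I$ and commutes with the left action.

For $\QR$, let $B$ be the coproduct of the rings $A\ox A$ and $\Z\langle S\rangle$, with the evident involution. Let $\omega=1$, and let $I$ be the ideal generated by $S$. The ring $A$ acts on the right through the homomorphism $A\to B^\tau$ with $x\mapsto x\ox x-(1+\tau)h_x$.

In both cases $I$ has a $\Z$-basis of monomials, each of which contains a letter from $S$. The involution permutes this basis freely.

Now put $W_{ee}=B$ and $W_e=\{(a,b)\in A\times B\mid (a\ox a)\omega-\omega a=(1+\tau)b\}$, with
\begin{align*}
(a,b)+(a',b')&=(a+a',\,b+b'+(a'\ox a)\omega),& H(a,b)&=b,\\
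(a,b)(a',b')&=(aa',\,(a\ox a)b'+ba'),& P(b)&=(0,(1-\tau)b).
\end{align*}
Let $W_e$ act on $B$ through its projection to $A$. These formulas make $W_e$ a group, and a monoid with unit $(1,0)$, and substitution verifies the square ring axioms. For the right distributive law, take $x=(a,b)$, $y=(a',b')$ and $z=(a'',b'')$. The second coordinates of $(x+y)z$ and $xz+yz$ differ by
\begin{multline*}
(a\ox a'+a'\ox a)b''+(a'\ox a)\bigl(\omega a''-(a''\ox a'')\omega\bigr)\\
=(a\ox a')b''-(a'\ox a)\tau b''=(1-\tau)\bigl((a\ox a')b''\bigr),
\end{multline*}
as required. In the case of $\QR$, condition \eqref{qr} holds by construction. So $W\in\cV$, and there is a morphism $F\to W$ which fixes $X'$ and sends $x\in X$ to $(x,h_x)$.

By \eqref{omega} there is also an equivariant map of bimodules, respectively rings, $B\to F_{ee}$ which fixes $\omega$ and $X'$ and sends $h_x$ to $H(x)$. The composite $B\to F_{ee}\to W_{ee}=B$ fixes the generators, so it is the identity. Let $B'$ be the image of $B$ in $F_{ee}$. The formulas for $H(x+y)$, $H(xy)$ and $HP$ show that $(H^{-1}(B'),B')$ is a subobject of $F$ in $\cV$. It contains the generators of $F$, so $B'=F_{ee}$. Hence $B\cong F_{ee}$.
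\end{proof}

\subsection{Removing linear generation}\label{lin}
In this subsection $n=3$, and we use the description of extensions in \cite[\S2.4]{BJP}. Thus an extension consists of an object $C_{(0)}\in\cV$, a group $C_1$ with a two-sided action of $C_0=(C_{(0)})_e$, and a factorization $C_{ee}\xto{P_1}C_1\xto\partial C_0$ of $P$, subject to the axioms listed there.

\begin{Pro}\label{nolin}
The inclusion of the category of linearly generated crossed extensions of $R$ by $M$ in $\cV$ into the category of all crossed extensions is bijective on connected components.
\end{Pro}

\begin{proof}
Let $F$ be free on the set $R$ of $e$-elements, and let $L$ be the free monoid on this set. Given an extension $C$, lift $F\to R$ to $C_{(0)}$ and pull back \cite[\S4.2]{BJP}. This reduces us to the case $C_{(0)}=F$.

Recall from \cite[\S2.3]{BJP} the object $\Znil[L]$. Its $e$-part is the free nilpotent group of class two on $L$, its $ee$-part is $A\ox A$ with $A=\Z[L]$, and $H(L)=0$. The map $F\to R$ factors through the surjection $p:F\to\Znil[L]$ which fixes the generators. By Proposition \ref{freereg}, $\Ker p_{ee}=I$. An element $x$ of $\Ker p_e$ has the form $P(b_0+b)$ with $b_0\in c(A\ox A)$ and $b\in I$. From $Hp_e(x)=0$ we get $(1-\tau)b_0=0$, so $Pb_0=0$ by Lemma \ref{pullback}. Thus $\Ker p_e=P(I)$.

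The subgroup $P_1(I)$ of $C_1$ is central. It is stable under both actions, because $xP_1(b)y=P_1((\bar x\ox\bar x)b\bar y)$. Moreover $\partial:P_1(I)\to P(I)$ is bijective. Indeed, if $b\in I$ and $\partial P_1b=0$, then $(1-\tau)b=0$. As $I$ is $\Z[C_2]$-free, $b\in(1+\tau)I$, and $P_1(1+\tau)=2P_1-P_1H\partial P_1=0$. Consequently
$$
0\to M\to C_1/P_1(I)\to\Znil[L]_e\to R\to0
$$
is exact. For $u\in P_1(I)$ and $r\in C_1$, the elements $\partial(u)r=u\partial(r)$ and $r\partial(u)=\partial(r)u$ lie in $P_1(I)$. The correction terms in the distributive laws vanish when one summand is $u$ or $\partial u$, since $\partial u$ is zero in $A$. So the actions descend to the quotients, and the axioms are inherited. We obtain a linearly generated extension which receives a morphism from $C$. This proves surjectivity.

The invariant in $\HML^3(R;M)$ used in \cite[\S4.1, \S4.3]{BJP} is the class of the associated linear track extension. It is defined for every crossed extension and is preserved by morphisms. By the main theorem of \cite{BJP}, it separates the components of the category of linearly generated extensions. This proves injectivity.
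\end{proof}

So the bijection of \cite{BJP} itself extends to all crossed extensions. The construction of $\theta^n$ below is independent of that bijection, and we shall not need to compare it with $\theta^3$.

\subsection{Extensions and Quillen cohomology}
The following is a version of the theorems of Duskin and Glenn \cite{Du,Gl}. We give a direct proof.

\begin{Pro}\label{class}
For $n\ge3$ there is a natural bijection $\kappa:\Xext^n(R;M)^\cV\to D^{n-1}_\cV(R;M)$.
\end{Pro}

\begin{proof}
Fix a free resolution $F\to R$. Write \eqref{path} as $0\to J\to Y\to K\to0$, and denote the projection by $y\mapsto\bar y$. An extension $E$ contains $J$, by Section \ref{ext}. The properties of $J$ proved there show that $(x+j,y)\sim(x,j+y)$, for $j\in J$, is a congruence on $E\times_R(R\ltimes Y)$, trivial on the $ee$-part. Let $\tilde E$ be the quotient.

The map $q:\tilde E\to K$, $[x,y]\mapsto\bar y$, is a derivation with $q^{-1}(0)=E$. Since $\tilde E/Y=E/J$, the map $\tilde E\to R$ is a trivial fibration. Choose a map $g:F\to\tilde E$ over $R$, and let $\kappa(E)$ be the class of $qg$. The map $g$ is unique up to homotopy over $R$, and $(\tilde E,q)$ is functorial in $E$. So $\kappa$ is well defined on components.

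Conversely, for a derivation $f:F\to K$ put
$$
E_f=\{(u,y)\in F\times_R(R\ltimes Y)\mid f(u)+\bar y=0\},\qquad (E_f)_{ee}=F_{ee}.
$$
This is an extension of $F$ by $J$, so it has the homotopy groups required in ($*$). Let $tE_f$ be its quotient in which two simplices are identified if their restrictions to the $m$-skeleton are homotopic relative to the $(m-1)$-skeleton. This is a congruence, since operations can be applied to homotopies. On Moore complexes, $t$ divides out the boundaries in degree $m$ and kills all higher terms. Thus $tE_f$ is a crossed extension. If $f-f'$ lifts to a derivation $h:F\to Y$, then $(u,y)\mapsto(u,y+h(u))$ is an isomorphism $E_f\to E_{f'}$. So the component of $tE_f$ depends only on the class of $f$.

For $E=tE_f$ we can take $g(u)=[(u,y),-y]$, where $y$ is any element with $f(u)+\bar y=0$. Then $qg=f$, so $\kappa(tE_f)=[f]$. For arbitrary $E$ and $f=qg$, the formula $(u,y)\mapsto g(u)+y$ defines a morphism $E_f\to q^{-1}(0)=E$. It is the identity on $R$ and $J$, and it factors through $tE_f$ because $tE=E$. The two constructions are therefore mutually inverse.
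\end{proof}

\subsection{The spectrum of a square group}\label{st}
Let $\cT$ be the category of quadruples $(A,B,c,\Delta)$, where $A$ is an abelian group, $B$ is an abelian group with involution $\tau$, and $c:A\ox A\to B$ and $\Delta:A\to B$ are equivariant homomorphisms with
$$
c(a\ox a)-\Delta(a)\in(1+\tau)B\quad\text{for all }a\in A.
$$
The class of this element in $\hat H^0(C_2;B)$ is additive in $a$, and the tensor product of a norm with an invariant element is a norm. Hence $\cT$ is symmetric monoidal under the componentwise tensor product. By \eqref{cD} a square group gives an object of $\cT$, and by \eqref{qr} a quadratic ring gives a monoid in $\cT$.

An object of $\cT$ determines two maps of spectra
$$
\varphi:A\xto\delta(A\wedge A)^{tC_2}\to(A\ox A)^{tC_2}\xto cB^{tC_2},\qquad
\can:A\to A^{hC_2}\to A^{tC_2}\xto\Delta B^{tC_2}.
$$
We define
$$
\St(A,B,c,\Delta)=\Eq(\varphi,\can)_{\ge0},\qquad \kk=\St(\Z,\Z,1,1).
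$$
By (T1), $\varphi$ and $\can$ are lax symmetric monoidal transformations. Limits and connective covers of lax symmetric monoidal functors are again such functors, so $\St$ is one. Thus $\kk$ is an $E_\infty$-ring with a map to $\Z$, and $\St$ takes quadratic rings to associative $\kk$-algebras. For an ordinary ring, $\St(R)=R$, with $\kk$ acting through $\Z$.

Put $\Psi B=(B^{tC_2})_{\ge1}$. By (T2) the map $\varphi-\can$ is zero on $\pi_0$, so it lifts uniquely to a map $d:A\to\Psi B$. This gives a natural fibre sequence of connective spectra
\begin{equation}\label{fibre}
\St(A,B,c,\Delta)\to A\xto d\Psi B.
\end{equation}
For a regular square group $Q$ it follows that
\begin{equation}\label{pi}
\pi_0\St(Q)=A,\qquad\pi_{2i-1}\St(Q)\cong A/2,\qquad\pi_{2i}\St(Q)=0\qquad(i\ge1).
\end{equation}
The same holds for $\kk$ with $A=\Z$. In particular $\kk\half=\Z\half$.

\begin{Le}\label{real}
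Let $Q$ be a simplicial square group with $\pi_*Q_{ee}=0$. Suppose that $Q$ is degreewise regular, or that $Q_{ee}=0$. Then there is an equivalence of spaces $\Omega^\infty|\St(Q)|\simeq|Q_e|$, natural in such $Q$.
\end{Le}

\begin{proof}
Put $NB=(1+\tau)B$. The map $B^\tau=(B^{hC_2})_{\ge0}\to(B^{tC_2})_{\ge0}$ is onto on $\pi_0$ and has fibre $B_{hC_2}$. Its pullback to $\Psi B$ gives a natural fibre sequence
$$
B_{hC_2}\to NB\to\Psi B.
$$
Since $|B|=0$, we have $|B_{hC_2}|=0$, and so $|NB|\simeq|\Psi B|$.

By (T2), the map of spaces $\Omega^\infty d$ is naturally the composite of the map of sets
$$
A\to NB,\qquad a\mapsto c(a\ox a)-\Delta(a),
$$
with $NB\to\Omega^\infty\Psi B$. The functor $\Omega^\infty$ commutes with realizations of connective spectra \cite[\S1.4.3]{Lu}. Hence \eqref{fibre} identifies $\Omega^\infty|\St(Q)|$ with the homotopy fibre of $|A|\to|NB|$.

On the other hand, $Q_e=A\times_{NB}B$ as a simplicial set. This is Lemma \ref{pullback} in the regular case, and it is trivial if $B=0$. The map $1+\tau:B\to NB$ is a surjection of simplicial groups, hence a Kan fibration, and its total space is contractible. So $Q_e$ is the same homotopy fibre.
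\end{proof}

In particular, by Proposition \ref{freereg}, a free resolution $F\to R$ in either variety induces an equivalence
\begin{equation}\label{resolution}
|\St(F)|\xto{\ \simeq\ }R.
\end{equation}

\subsection{Extensions and Hochschild cohomology over $\kk$}

\begin{Pro}\label{same}
The map $\Xext^n(R;M)^\QR\to\Xext^n(R;M)^\SR$ is bijective for all $n\ge3$.
\end{Pro}

\begin{proof}
Take free resolutions $F\to R$ in $\QR$ and $F'\to R$ in $\SR$, and choose $g:F'\to UF$ over $R$. Let $N$ be the cofibre of $|(F')\ad|\to|F\ad|$. By \eqref{fibre} and \eqref{resolution}, $N$ is also the cofibre of $|\Psi F'_{ee}|\to|\Psi F_{ee}|$.

For a regular square group, the Postnikov layers of $\Psi B$ are naturally $\Sigma^{2i}A/2$, $i\ge1$, and $A$ is torsion free. So the second cofibre has a tower with layers $\Sigma^{2i}N\wedge_\Z\F_2$, $i\ge1$. The tower converges because realization preserves connectivity. Thus if $N$ is $r$-connective, it is $(r+2)$-connective. As $N$ is connective, $N=0$.

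Therefore $g\ad$ is a weak equivalence of cofibrant simplicial rings over $R$, and it induces an isomorphism $D^*_\QR(R;M)\to D^*_\SR(R;M)$. The construction of $(\tilde E,q)$ in Proposition \ref{class} commutes with $U$, so this isomorphism takes $\kappa(E)$ to $\kappa(UE)$.
\end{proof}

\begin{Pro}\label{overk}
For $n\ge3$ there is a natural isomorphism $D^{n-1}_\QR(R;M)\cong\HH^n_\kk(R;M)$.
\end{Pro}

\begin{proof}
First let $F$ be a free quadratic ring, with $F\ad=A=\Z\langle X\rangle$. The elements $X\subset\pi_0\St(F)$ define a map to $\St(F)$ from the free associative $\kk$-algebra on $X$. We claim that it is an equivalence, that is, that the multiplication $\pi_*\kk\ox A\to\pi_*\St(F)$ is bijective.

By \eqref{pi} only odd degrees need attention. The boundary isomorphism $\partial:\pi_{2i}B^{tC_2}\to\pi_{2i-1}\St(F)$ is $A$-linear, since it comes from an equalizer of ring maps. The generator of $\pi_{2i-1}\kk$ maps to $\partial(w^i)$, where $w$ is the invertible generator of $\pi_2\Z^{tC_2}$. So the map in question sends $a\in A/2$ to $\partial(w^i\cdot[c(a\ox a)])$. It is bijective because $F$ is regular.

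It follows that, for $F$ over $R$, the natural map $\Der(A,M)\to\Der_\kk(\St(F),M)$ is an equivalence, both sides being $\prod_XM$. Now let $F$ be a free resolution of $R$. Then \eqref{resolution} is an equivalence of $\kk$-algebras, so $\Der_\kk(R,M)$ is the totalization of the cosimplicial abelian group $\Der(F\ad,M)$. Apply \eqref{der}.
\end{proof}

We can now define $\theta^n$ as the composite
$$
\Xext^n(R;M)\cong\HH^n_\kk(R;M)\to\HH^n_\Sph(R;M)=\HML^n(R;M).
$$
The first map also gives $\Xext^n(R;M)$ its group structure.

\subsection{Proof of Theorems \ref{detail} and \ref{main}}\label{proof}
Put $R^e=R\wedge_\Z R\op$. For $\Lambda=\Sph,\kk,\Z$ we have
$$
R\wedge_\Lambda R\op=D_\Lambda\wedge_{D_\Sph}(R\wedge R\op),\qquad
R^e=\Z\wedge_{D_\Lambda}(R\wedge_\Lambda R\op).
$$
Since $M$ is an $R^e$-module, adjunction gives
$$
\HH_\Lambda(R;M)=\Map_{R^e}(\Z\wedge_{D_\Lambda}R,\,M).
$$
The action of $R\wedge R\op$ on $R$ also factors through $R^e$. Hence $\hat R=\Z\wedge_{D_\Sph}R$ is a module over $T_\Sph\wedge_{D_\Sph}(R\wedge R\op)$, and
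$$
\Z\wedge_{D_\Lambda}R=T_\Lambda\wedge_\Z R=T_\Lambda\wedge_{T_\Sph}\hat R
$$
as modules over this ring. We identify the ring with $R^e\wedge_\Z T_\Sph$ by means of the left factor of $T_\Sph=\Z\wedge_{D_\Sph}\Z$. For a $T_\Sph$-module $N$ put
$$
\cH(N;M)=\Map_{R^e}(N\wedge_{T_\Sph}\hat R,\,M).
$$
This exact functor takes the maps $T_\Sph\to T_\kk\to\Z$ to the change of base maps $\HH_\Z\to\HH_\kk\to\HH_\Sph$.

The module $(T_\Sph)_{\ge1}$ has finite homotopy groups, so it is the sum of its $2$-primary part and its odd part $O$. Let $T'$ be the cofibre of $O\to T_\Sph$. By Theorem \ref{split} in the Appendix, there is an equivalence of $T_\Sph$-modules
$$
T_\kk\simeq T'\oplus(T_\Sph\wedge_\Z V),\qquad V=\bigoplus_{i\ge5}\Sigma^iV_i,
$$
where the $V_i$ are finite $2$-groups satisfying \eqref{series}. Under it, $T_\Sph\to T_\kk$ is the projection $T_\Sph\to T'$ followed by the inclusion. Define
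$$
G^n(R;M)=\pi_{-n}\cH(T';M),\qquad Z^n(R;M)=\pi_{-n}\cH(T_\Sph\wedge_\Z V;M).
$$
This is the required decomposition, and $\theta^n$ vanishes on $Z^n$. The agreement of the two monoidal structures is Proposition \ref{same}. Part (ii) is the universal coefficient theorem for
$$
\cH(T_\Sph\wedge_\Z V;M)=\Map_\Z(V,\HH_\Sph(R;M)).
$$

For (i) we use the fibre sequence $\cH(T';M)\to\HH_\Sph(R;M)\to\cH(O;M)$. By B\"okstedt's theorem $O$ is $5$-connective, so $\pi_{-j}\cH(O;M)=0$ for $j\le4$. Since $O_{(2)}=0$, the functor $\cH(O;-)$ vanishes on all $R^e$-modules with $2$-local homotopy groups. This proves the last sentence of (i).

The fibre of $M\to M\half$ has $2$-power torsion homotopy groups, so it also follows that $\cH(O;M)\simeq\cH(O;M\half)$. Finally $T'\half=\Z\half$, which gives $\cH(T';M\half)\simeq\HH_\Z(R;M\half)$. Thus $\cH(T';M)$ is the pullback of
$$
\HH_\Sph(R;M)\to\HH_\Sph(R;M\half)\leftarrow\HH_\Z(R;M\half).
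$$
Its Mayer--Vietoris sequence is the sequence in (i). This proves Theorem \ref{detail}.

In Theorem \ref{main}, part (a) follows from (i), the vanishing of $Z^n$ for $n\le4$, and Proposition \ref{nolin}. Parts (b) and (c) follow from (i). Part (d) follows from Example \ref{ex}, as the groups $\HML^j(\F_2;\F_2)$ are finite and $\HML^0(\F_2;\F_2)=\F_2$. \qed

\section{Application to ring spectra}\label{spectra}

\subsection{Ring spectra with two homotopy groups}
It is observed in \cite[\S2.6]{BJP} that crossed extensions of degree three model ring spectra with homotopy in degrees $0$ and $1$. We extend this to the other degrees.

For a simplicial quadratic ring $E$ with $\pi_*E_{ee}=0$, take a functorial degreewise free replacement $E'\to E$ and put $\Sp(E)=|\St(E')|$. This is a connective associative ring spectrum. By Lemma \ref{real} its underlying space is naturally $|E_e|$.

\begin{Co}
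Let $\Gamma$ be an associative ring spectrum whose only nonzero homotopy groups are $\pi_0\Gamma=R$ and $\pi_m\Gamma=M$, where $m\ge1$. If $m\le2$ or $M$ is $2$-local, then $\Gamma\simeq\Sp(E)$ for a crossed extension $E$ of degree $m+2$ in $\QR$.
\end{Co}

\begin{proof}
The ring spectrum $\Gamma$ is the pullback of the zero derivation $R\to R\oplus\Sigma^{m+1}M$ along a derivation $\eta$, its Postnikov invariant; see \cite{DS} or \cite[\S7.4.1]{Lu}. The map $\theta^{m+2}$ is onto. By its construction, there are a free resolution $F\to R$ and a simplicial derivation $f:F\to K(M,m+1)$ such that $-f$ induces $\eta$ on $|\St(F)|\simeq R$.

The object $E_f$ of Proposition \ref{class} is the pullback along $-f$ of the fibration $R\ltimes Y\to R\ltimes K(M,m+1)$. By Lemma \ref{real}, $\Sp$ preserves weak equivalences, takes a simplicial ring to its usual ring spectrum, and takes this square to a pullback of connective ring spectra. Hence $\Sp(tE_f)\simeq\Sp(E_f)\simeq\Gamma$.
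\end{proof}

\appendix

\section{Hochschild homology of the integers over $\kk$}

\subsection{The splitting theorem}
Recall that $T'$ is the quotient of $T_\Sph$ by the odd part $O$ of $(T_\Sph)_{\ge1}$.

\begin{The}\label{split}
There are finite abelian $2$-groups $V_i$, $i\ge5$, satisfying \eqref{series}, and an equivalence of $T_\Sph$-modules
$$
T'\oplus(T_\Sph\wedge_\Z V)\xto{\ \simeq\ }T_\kk,\qquad V=\bigoplus_{i\ge5}\Sigma^iV_i,
$$
such that $T_\Sph\to T'\to T_\kk$ is the natural map.
\end{The}

The proof is completed in Section \ref{proofsplit}. We write $\F=\F_2$. By \eqref{pi} the homotopy groups of $\kk$ are finitely generated, and hence so are those of $\F\wedge_\kk\F$, $D_\kk$ and $T_\kk$. We have $\pi_0T_\kk=\Z$. Since $\kk\half=\Z\half$, the groups $\pi_iT_\kk$, $i>0$, are finite $2$-groups.

\subsection{The Steenrod algebra of $\kk$}
Consider the connected, mutually dual Hopf algebras
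$$
\cA^*=\pi_{-*}\Map_\kk(\F,\F),\qquad\cA_*=\pi_*(\F\wedge_\kk\F).
$$

\begin{Le}\label{steenrod}
The algebra $\cA_*$ is polynomial, with Poincar\'e series $(1-t^2)/(1-t-t^2)$. The map from the dual Steenrod algebra to $\cA_*$ is injective.
\end{Le}

\begin{proof}
The morphism $(\Z,\Z,1,1)\to(\F,\F,1,1)$ of commutative monoids in $\cT$ gives a map of diagrams of $E_\infty$-rings from $\varphi,\can:\Z\rightrightarrows\Z^{tC_2}$ to $\varphi,\can:\F\rightrightarrows\F^{tC_2}$. As $\kk$ maps to the equalizer of the first pair, all of this takes place in $E_\infty$-$\kk$-algebras.

We have $\pi_*\F^{tC_2}=\F[s^{\pm1}]$ with $|s|=1$. Regard $\F^{tC_2}$ as an $\F$-module through $\can$, and let $e_i:\F^{tC_2}\to\Sigma^i\F$ be the $\F$-linear map which takes the coefficient of $s^i$. Put $g_i=e_i\varphi\in\cA^i$. By (T3), $g_i$ maps to $Sq^i$. So $\cA^*$ maps onto the Steenrod algebra, which proves the last assertion.

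For a $\kk$-module $N$ put $h^*(N)=\pi_{-*}\Map_\kk(N,\F)$. The cofibre sequence $\Z\xto2\Z\to\F$ gives short exact sequences
$$
0\to h^{i-1}(\Z)\to\cA^i\to h^i(\Z)\to0
$$
and identifies $h^*(\Z)$ with $\cA^*/\cA^*\beta$, where $\beta$ is the Bockstein. The cofibre sequence of $\kk$-modules $\kk\to\Z\xto d\Psi\Z$ gives an exact sequence
\begin{equation}\label{ses}
0\to h^*(\Psi\Z)\xto{d^*}h^*(\Z)\to\F\to0.
\end{equation}
The map $\pi_{2i}\Z^{tC_2}\to\pi_{2i}\F^{tC_2}$ is bijective, and $\Z^{tC_2}$ has no odd homotopy. Therefore the maps $e_{2i}$ define a $\kk$-linear equivalence $\Psi\Z\simeq\prod_{i\ge1}\Sigma^{2i}\F$. So $h^*(\Psi\Z)$ is the free $\cA^*$-module on the $e_{2i}$, $i\ge1$. Since $e_{2i}\can=0$, the element $d^*e_{2i}$ is the class of $g_{2i}$.

We draw two conclusions from \eqref{ses}. First, the Poincar\'e series $p(t)$ of $\cA^*$ satisfies
$$
\frac{p(t)}{1+t}=1+\frac{t^2}{1-t^2}\,p(t),
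$$
which gives the stated formula. Second, $\beta$ and the $g_{2i}$ generate the augmentation ideal of $\cA^*$ as a left ideal, so they generate $\cA^*$ as an algebra. As $g_1\ne0$, we have $g_1=\beta$. Thus the monomials $g_{i_1}\cdots g_{i_r}$ span $\cA^*$.

The ring map $(\can,\varphi):\F\wedge_\kk\F\to\F^{tC_2}$ induces the ring homomorphism
$$
\cA_*\to\F[s],\qquad a\mapsto\sum_i\langle g_i,a\rangle s^i.
$$
Composing its $r$-th tensor power with the iterated coproduct gives a ring homomorphism $\cA_*\to\F[s_1,\dots,s_r]$. The coefficients of the image of $a$ are the elements $\langle g_{i_1}\cdots g_{i_r},a\rangle$. These homomorphisms are therefore jointly injective, and $\cA_*$ has no nonzero nilpotent elements.

By Borel's theorem \cite[7.11]{MM}, a connected commutative Hopf algebra of finite type over $\F$ is, as an algebra, a tensor product of monogenic algebras. Having no nilpotents, $\cA_*$ is polynomial.
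\end{proof}

\begin{Le}\label{poly}
The algebra $\pi_*(\F\wedge_\kk\Z)$ is polynomial, with $\ell_d$ generators in each degree $d\ge2$. The map $\pi_*(\F\wedge\Z)\to\pi_*(\F\wedge_\kk\Z)$ is injective, and bijective in degrees at most $3$.
\end{Le}

\begin{proof}
Multiplication by $2$ is zero on $\pi_*(\F\wedge_\kk\Z)$. So this algebra embeds in $\cA_*$, as both the kernel and the image of the Bockstein $b$ of the right factor. The map $b$ is a derivation with $b^2=0$, and $b\xi=1$ for the generator $\xi$ of $\cA_1$. Replace every other polynomial generator $x$ of $\cA_*$ by $x+\xi\,bx$. The new generators are killed by $b$, so $\Ker b$ is the polynomial algebra on them and on $\xi^2$. By \eqref{lyndon} its Poincar\'e series is
$$
\frac{1-t}{1-t-t^2}=\prod_{d\ge2}(1-t^d)^{-\ell_d}=1+t^2+t^3+2t^4+\cdots.
$$
This gives the number of generators. Injectivity follows from Lemma \ref{steenrod}. The algebra $\pi_*(\F\wedge\Z)$ is polynomial on generators of degrees $2,3,7,15,\dots$, so the dimensions agree in degrees at most $3$.
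\end{proof}

\subsection{Lifting divided powers}
For $\Lambda=\Sph,\kk$ and $K=\F,\Z_{(2)}$ put
$$
H^*(T_\Lambda;K)=\pi_{-*}\Map_\Z(T_\Lambda,K)=\pi_{-*}\Map_{K\wedge_\Lambda\Z}(K,K).
$$
These are rings under composition. Reduction modulo $2$ and restriction from $\kk$ to $\Sph$ are ring homomorphisms.

The ring $H^*(T_\Sph;\Z_{(2)})$ is the quotient of the divided power algebra on a class $x$ of degree two by the ideal generated by $x$ (Franjou and Pirashvili \cite{FP}). Thus it vanishes in odd degrees, and for $i,j\ge1$
\begin{equation}\label{dp}
H^{2i}(T_\Sph;\Z_{(2)})=(\Z_{(2)}/i)\,\gamma_i,\qquad\gamma_i\gamma_j=\binom{i+j}i\gamma_{i+j}.
\end{equation}
For the product used here, this can be read off from Mahowald's theorem that $\Z_{(2)}$ is the Thom spectrum of a double loop map on $\Omega^2(S^3\langle3\rangle)$, see \cite{Ma,BCS}. The Thom isomorphism identifies the algebra $\Z_{(2)}\wedge\Z$ with the chains on that space. So our ring is $H^*(\Omega(S^3\langle3\rangle);\Z_{(2)})$, and \eqref{dp} follows from the Gysin sequence of $S^1\to\Omega(S^3\langle3\rangle)\to\Omega S^3$.

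\begin{Le}\label{exterior}
The ring $H^*(T_\kk;\F)$ is an exterior algebra with $\ell_d$ generators of degree $d+1$ for each $d\ge2$. In particular, all its elements of positive degree have square zero. Moreover $H^4(T_\kk;\Z_{(2)})\to H^4(T_\Sph;\Z_{(2)})$ is bijective.
\end{Le}

\begin{proof}
Each polynomial generator $z$ in Lemma \ref{poly} defines a map to $\F\wedge_\kk\Z$ from the free associative $\F$-algebra $\F[z]$. The target is an $E_\infty$-algebra, so we may multiply these maps. The result is an equivalence of augmented associative algebras from the tensor product of the $\F[z]$ to $\F\wedge_\kk\Z$. Hence $H^*(T_\kk;\F)$ is the tensor product of the algebras $\Ext_{\F[z]}(\F,\F)$, each exterior on one class of degree $|z|+1$.

By Lemma \ref{poly}, the cofibre of $\F\wedge\Z\to\F\wedge_\kk\Z$ is $4$-connective. The bar filtration then shows that the cofibre of $\F\wedge_\Z T_\Sph\to\F\wedge_\Z T_\kk$ is $5$-connective. The cofibre of $T_\Sph\to T_\kk$ has finite homotopy groups, so it is $5$-connective at $2$, and its cohomology with coefficients in $\Z_{(2)}$ vanishes in degrees at most $5$. This gives the last assertion.
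\end{proof}

\begin{Pro}\label{retract}
After localization at $2$, the map $T_\Sph\to T_\kk$ has a $\Z$-linear retraction.
\end{Pro}

\begin{proof}
We construct, for $j\ge1$, classes $y_j\in H^{2^{j+1}}(T_\kk;\Z_{(2)})$ such that $2^jy_j=0$ and $y_j$ restricts to an odd multiple of $\gamma_{2^j}$. Lemma \ref{exterior} provides $y_1$. Given $y_j$, the same lemma shows that $y_j^2$ is zero modulo $2$. So we can choose $y_{j+1}$ with
$$
2y_{j+1}=y_j^2.
$$
Then $2^{j+1}y_{j+1}=2^jy_j^2=0$. The number $\binom{2^{j+1}}{2^j}$ is twice an odd number. By \eqref{dp}, twice the restriction of $y_{j+1}$ is therefore twice a generator of the cyclic group $\Z/2^{j+1}$. As $j\ge1$, this restriction is itself a generator.

Let $i>0$ be even, and write $i=2^{j_1}+\dots+2^{j_r}$ with $1\le j_1<\dots<j_r$. The corresponding multinomial coefficient is odd, so $y_{j_1}\cdots y_{j_r}$ restricts to a generator of $H^{2i}(T_\Sph;\Z_{(2)})\cong\Z/2^{j_1}$. This product is killed by $2^{j_1}$. For odd $i$ the group in \eqref{dp} is zero. Hence
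$$
H^*(T_\kk;\Z_{(2)})\to H^*(T_\Sph;\Z_{(2)})
$$
is a split surjection of graded groups.

Over the hereditary ring $\Z_{(2)}$, every homomorphism between the homology groups of two complexes is induced by a map in the derived category. So the dual of $T_\Sph\to T_\kk$ has a section after localization at $2$. All homotopy groups involved are finitely generated, and dualizing again gives the retraction.
\end{proof}

\subsection{Proof of Theorem \ref{split}}\label{proofsplit}
We first localize everything at $2$. Let $\rho:T_\kk\to T_\Sph$ be a $\Z$-linear retraction. Put $C=\Z\wedge_{T_\Sph}T_\kk$, with projection $p:T_\kk\to C$. As a bar construction, $T_\Lambda$ has a comultiplication $\psi:T_\Lambda\to T_\Lambda\wedge_\Z T_\Lambda$, which is a ring map and is natural in $\Lambda$. We claim that
$$
u=(\rho\wedge p)\psi:T_\kk\to T_\Sph\wedge_\Z C
$$
is an equivalence.

Put $\mathscr S=\pi_*(\F\wedge_\Z T_\Sph)$, $\mathscr K=\pi_*(\F\wedge_\Z T_\kk)$ and $\mathscr C=\pi_*(\F\wedge_\Z C)$. By Proposition \ref{retract}, $\mathscr S\to\mathscr K$ is an injection of connected commutative Hopf algebras. So $\mathscr K$ is free over $\mathscr S$ \cite[4.4]{MM}. It follows that $\mathscr C$ is the quotient Hopf algebra $\F\ox_{\mathscr S}\mathscr K$, and that $\mathscr K\cong\mathscr S\ox\mathscr C$ additively.

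Let $\mathscr P\subset\mathscr K$ be the subspace of primitives for the right coaction of $\mathscr C$. It contains $\mathscr S$, and $\mathscr K\cong\mathscr P\ox\mathscr C$ by \cite[4.7]{MM}. Counting dimensions gives $\mathscr P=\mathscr S$. Now $u_*:\mathscr K\to\mathscr S\ox\mathscr C$ is a map of $\mathscr C$-comodules, and it sends $a\in\mathscr S$ to $a\ox1$. A nonzero element of lowest degree in its kernel would be primitive, so $u_*$ is injective. By dimensions it is bijective. Since both sides of $u$ are connective and of finite type over $\Z_{(2)}$, the claim follows.

Let $\epsilon:T_\Sph\to\Z$ be the augmentation. The composite $\epsilon\rho$ is the counit of $T_\kk$, because a $\Z$-linear map from a connective module to $\Z$ is determined by its effect on $\pi_0$. Hence $(\epsilon\wedge1)u=p$, and the claim shows that $p$ has a $\Z$-linear section. Its $T_\Sph$-linear extension
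\begin{equation}\label{local}
T_\Sph\wedge_\Z C\to T_\kk
\end{equation}
becomes the identity of $C$ after applying $\Z\wedge_{T_\Sph}-$. Both modules are connective and $\pi_0T_\Sph=\Z$, so \eqref{local} is an equivalence.

Write $C\simeq\Z\oplus V$, where $V=\bigoplus_{i\ge1}\Sigma^iV_i$ and the $V_i=\pi_iC$ are finite $2$-groups. On the summand $T_\Sph\wedge_\Z\Z$, the map \eqref{local} is the natural one. By B\"okstedt's theorem and Lemma \ref{exterior}, the Poincar\'e series of $\mathscr S$ and $\mathscr K$ are
$$
\frac{1+t^3}{1-t^4}=(1+t^3)\prod_{j\ge2}(1+t^{2^j})\qquad\text{and}\qquad\prod_{d\ge2}(1+t^{d+1})^{\ell_d}.
$$
Their quotient is the Poincar\'e series of $\mathscr C$. Since $\ell_2=\ell_3=1$, this shows that $V_i=0$ for $i<5$ and that \eqref{series} holds.

We return to the integral objects. The module $(T_\kk)_{\ge1}$ is $2$-local and $O_{(2)}=0$, so $T_\Sph\to T_\kk$ factors through $T'$. The module $T_\Sph\wedge_\Z V$ is $2$-local and $1$-connective. Hence the restriction of \eqref{local} to it lifts to $(T_\kk)_{\ge1}$, and so maps to $T_\kk$. The resulting map
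$$
T'\oplus(T_\Sph\wedge_\Z V)\to T_\kk
$$
is \eqref{local} after localization at $2$, and is the identity of $\Z\half$ after inverting $2$. It is therefore an equivalence. \qed

\end{document}
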